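\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tb}{\tilde b}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Size estimates for the Szeg\H{o} kernel on tubes over arbitrary convex epigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a size estimate for the Szeg\H{o} kernel of $\Omega_b=\{\im z_{n+1}>b(\re z_1,\dots,\re z_n)\}$ for every convex function $b$ whose graph contains no line, with constants depending only on $n$. We then determine the exact scope of the estimate that Benguria proved for polynomials of combined degree. For differentiable, strictly convex $b$, it holds if and only if $b$ satisfies a doubling condition, and it is then attained near every pair of points. In particular it holds for all strictly convex polynomials, and its best constant in degree $d$ is $d^{nd}e^{O(d)}$.
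\end{abstract}

\maketitle

\section{Introduction}

Pointwise bounds for Szeg\H{o} kernels are usually proved under smoothness and finite type assumptions, and their constants depend on the type. In this work we show that on tube domains convexity alone gives a bound. We also decide exactly when this bound takes the familiar form of the reciprocal of the volume of one ball.

\subsection{Background}

Let $b:\R^n\to\R$ be convex, and let
\[
\Omega_b=\{(z,z_{n+1})\in\C^n\times\C:\ \im z_{n+1}>b(\re z)\}.
\]
We write points of $\overline{\Omega_b}$ as $p=(x+iy,\,t+ib(x)+ih)$ with $h\ge0$. The Hardy space $\mathcal H^2(\Omega_b)$ consists of the holomorphic functions $F$ with $\|F\|^2=\sup_{h>0}\int|F(p)|^2\,dx\,dy\,dt<\infty$, and the Szeg\H{o} kernel $S(p,p')$ is its reproducing kernel. We assume throughout that \emph{the graph of $b$ contains no line}, since otherwise $\mathcal H^2(\Omega_b)=\{0\}$.

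Put $\delta(x,x')=b(x)+b(x')-2b(\frac{x+x'}2)$ and, for $p,p'\in\overline{\Omega_b}$,
\[
a=\tfrac{x+x'}2,\qquad \delta=\delta(x,x')+h+h',\qquad Y=y-y',\qquad T=t'-t.
\]
The kernel depends only on these four quantities and extends analytically to all pairs with $\delta>0$ (Section \ref{prelim}). We also denote it by $S_a(\delta,Y,T)$. At $\delta=0$, the kernel and its derivatives are understood as limits as $\delta\downarrow0$.

When $b$ is differentiable and strictly convex, let
\begin{gather*}
\tb_a(v)=b(a+v)-b(a)-\nabla b(a)\cdot v,\qquad w=T-\nabla b(a)\cdot Y,\\
\rho=\sqrt{\delta^2+\tb_a(Y)^2+w^2}.
\end{gather*}
Benguria \cite{Be} proved that, on the boundary,
\begin{equation}\label{B}
|S(p,p')|\le\frac{C_b}{\rho\,|\{v:\tb_a(v)<\rho\}|^2}
\end{equation}
if $b$ is a strictly convex polynomial of \emph{combined degree} $(m_1,\dots,m_n)$. This means that its highest pure powers are $x_j^{2m_j}$, and that every other monomial $x^\gamma$ in it has $\sum\gamma_j/2m_j<1$. It is suggested in \cite{Be} that a finite type assumption might be enough, and noted that this would require new methods.

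Our estimate involves the sections of $b$ of all slopes. Let $\A$ be the set of $\alpha\in\R^n$ such that $b(v)-\alpha\cdot v\to\infty$ as $|v|\to\infty$. For $\alpha\in\A$ and $r>0$ let
\[
b_\alpha(v)=b(v)-\alpha\cdot v-\min_u\,(b(u)-\alpha\cdot u),\qquad R(\alpha,r)=\{v:b_\alpha(v)\le r\}.
\]
Let $\|\cdot\|_{\alpha,r}$ be the norm whose unit ball is $R(\alpha,r)-R(\alpha,r)$, and set
\[
N_{\alpha,r}(Y,T)=\|Y\|_{\alpha,r}+\frac{|T-\alpha\cdot Y|}{r},\qquad
E(\alpha,r)=1+\frac{\delta+b_\alpha(a)}r+N_{\alpha,r}(Y,T).
\]
For $\nu\in\R^{n+1}$, $\partial_\nu$ denotes the directional derivative in the variables $(Y,T)$. By holomorphy, these derivatives control all derivatives of $S$.

\begin{mthm}
There are $C,c>0$, depending only on $n$, such that for every convex $b$ whose graph contains no line, and all $p,p'\in\overline{\Omega_b}$ with $\delta>0$,
\begin{equation}\label{main}
|S(p,p')|\le C\int_{\A}\int_0^\infty\frac{e^{-cE(\alpha,r)}}{r^{n+2}\,|R(\alpha,r)|}\,dr\,d\alpha .
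\end{equation}
The same bound holds for $\partial_{\nu_1}\cdots\partial_{\nu_k}S$, with the factor $\prod_{j}CN_{\alpha,r}(\nu_j)$ inserted in the integral. If $\delta=0$ and the integral is finite, then the corresponding limit exists and obeys the bound.
\end{mthm}

The following condition decides whether \eqref{main} can be brought to the form \eqref{B}.

\begin{definition}
A differentiable, strictly convex function $b$ is \emph{doubling}, with constant $K$, if $\tb_a(2v)\le K\tb_a(v)$ for all $a,v\in\R^n$.
\end{definition}

\begin{theorem}\label{thm:iff}
Let $b$ be differentiable and strictly convex. Then \eqref{B} holds, with some constant, for all boundary points with $x\ne x'$ if and only if $b$ is doubling. In that case, for all distinct $p,p'\in\overline{\Omega_b}$ and all $k\ge0$,
\begin{align}
|\partial_{\nu_1}\cdots\partial_{\nu_k}S(p,p')|&\le C_{n,K,k}\,\frac{\prod_jN_{\nabla b(a),\rho}(\nu_j)}{\rho\,|\{\tb_a<\rho\}|^2},\label{upper}\\
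\max_{|s|\le\rho/2}|S_a(\delta,Y,T+s)|&\ge\frac{c_{n,K}}{\rho\,|\{\tb_a<\rho\}|^2}.\label{lower}
\end{align}
\end{theorem}

A convex polynomial is strictly convex exactly when its graph contains no line. The next result therefore covers all convex polynomials for which $S\not\equiv0$.

\begin{theorem}\label{thm:poly}
Every strictly convex polynomial satisfies \eqref{B}. For $d\ge2$, the least constant $C(n,d)$ that is valid for all such polynomials of degree at most $d$ satisfies
\[
(c\,d)^{nd}\le C(n,d)\le(C\,d)^{nd},
\]
where $c,C>0$ depend only on $n$.
\end{theorem}

\begin{example}
For $n\ge2$, the polynomial $|x|^4$ is not of combined degree in any linear coordinates, and Theorem \ref{thm:poly} applies to it. On the other hand, $b(x)=\sum\cosh x_j$ is not doubling. So \eqref{B} fails for this $b$, although every boundary point is strongly pseudoconvex.
\end{example}

Outside the doubling class, \eqref{main} is still accurate enough to tell whether $S$ has any singularity off the diagonal.

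\begin{theorem}\label{thm:sing}
For $b$ as in the Main Theorem, the following are equivalent.
\begin{enumerate}
\item[(i)] Near each pair of distinct points of $\overline{\Omega_b}$, the kernel $S$ is bounded on $\Omega_b\times\Omega_b$.
\item[(ii)] The same is true of the integrals in the Main Theorem, for every $k\ge0$.
\item[(iii)] $|x-x'|\log\delta(x,x')\to0$ as $0<|x-x'|\to0$, uniformly on bounded sets. (Here $\log0=-\infty$.)
\end{enumerate}
\end{theorem}

\begin{remark}
For functions that are not doubling we do not claim a pointwise lower bound matching \eqref{main}.
\end{remark}

For $n=1$ and polynomial $b$, the bound by the reciprocal volume of a ball is due to Nagel \cite{Na}. It was extended to polynomial models in $\C^2$, with derivatives, by Nagel, Rosay, Stein and Wainger \cite{NRSW}, and to a class of models of higher codimension by Raich and Tinker \cite{RT}. McNeal and Stein \cite{MS} treated smoothly bounded convex domains of finite type. For the domains $\Omega_b$ with $n>1$, the best earlier bound we know is that of \cite{Be}. On tubes over general convex bodies, the Bergman kernel has been estimated on the diagonal; see Gupta \cite{Gu}, who builds on work of Nazarov and B\l ocki.

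The logarithmic threshold in Theorem \ref{thm:sing} is known for smooth $b$ when $n=1$. Christ \cite{Ch} characterized hypoellipticity of $\bar\partial_b$, modulo its nullspace, by a condition of this kind. Halfpap, Nagel and Wainger \cite{HNW} showed that, for functions modelled on $\exp(-|x|^{-s})$, the kernel is smooth off the diagonal if $s<1$ and is not if $s\ge1$. The doubling condition is a form of the engulfing property from the theory of the Monge--Amp\`ere equation \cite{GH,FM}.

\subsection{Methods}

Section \ref{prelim} expresses $S$ as the Fourier--Laplace transform of the reciprocal of a Laplace transform. In Section \ref{shift} we move the contour of integration in all $n+1$ variables at once, by a displacement that varies from point to point. This takes the place of the coefficient bounds and Schwartz estimates of \cite{Be}, which is where the combined degree was used.

Section \ref{theta} contains two lower bounds for the Fourier transform of such a reciprocal. The second rests on a complex zero of the Laplace transform, an obstruction that goes back to Christ and Geller \cite{CG}. The theorems are proved in Section \ref{bounds}, where we follow \cite{Be} in normalizing sections by John ellipsoids. The Appendix collects the facts we need about convex functions.

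Constants $C,c>0$, and those implicit in $\approx$, depend only on the dimension. Constants implicit in $\lesssim$ may also depend on $b$ and on the compact sets under discussion. Balls $B(u,\lambda)$ are closed. For a convex $g\ge0$ we write $R_g=\{g\le1\}$. We use John's theorem \cite{Jo} in this form: a convex body in $\R^n$ contains an ellipsoid whose concentric $n$-fold dilate contains the body, and if the body is symmetric about $0$ then so is the ellipsoid.

\section{Preliminaries}\label{prelim}

The set $\A$ is the interior of the domain of the Legendre transform of $b$. It is nonempty, for otherwise that domain would lie in a hyperplane and $b$ would be affine on the perpendicular lines. For $\xi\in\R^{n+1}$ let
\[
I(\xi)=\int_{\R^n}e^{\xi\cdot(v,b(v))}\,dv .
\]
If $\xi_{n+1}\ge0$, the exponent has an affine minorant, so $I(\xi)=\infty$. Otherwise write $\xi=(\alpha,-1)/r$. If $\alpha\notin\A$, some sublevel set of $b(v)-\alpha\cdot v$ has infinite volume, and again $I(\xi)=\infty$. On the remaining set
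\[
U=\{(\alpha,-1)/r:\ \alpha\in\A,\ r>0\},
\]
Claim \ref{basic} shows that $I$ is finite and that, for $X=(a,b(a)+\delta/2)$,
\begin{equation}\label{size}
\frac{e^{\xi\cdot X}}{I(\xi)}\approx\frac{e^{-(b_\alpha(a)+\delta/2)/r}}{|R(\alpha,r)|},\qquad d\xi=\frac{d\alpha\,dr}{r^{n+2}}.
\end{equation}

Let $a$ range over a bounded set and put $q=1+(1+b_\alpha(a))/r$. Then
\begin{equation}\label{crude}
|\alpha|\lesssim1+b_\alpha(a),\qquad|\xi|\lesssim q,\qquad|R(\alpha,r)|^{-1}\lesssim q^n,\qquad N_{\alpha,r}(\nu)\lesssim q|\nu|.
\end{equation}
Indeed, the first two bounds follow from $b_\alpha(a+\alpha/|\alpha|)\ge0$. They give $b_\alpha\lesssim qr$ on $B(a,1)$. By Claim \ref{basic}(a), $R(\alpha,r)$ then contains a ball of radius $\gtrsim1/q$, which gives the other two. In particular, for $\delta>0$ the function $e^{\xi\cdot X}/I(\xi)$, multiplied by any power of $q$, is integrable on $U$, locally uniformly in $(a,\delta)$.

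The following formula is found in \cite{Na,HNW,Be}. We check that it needs no regularity of $b$.

\begin{proposition}
With $X$ as above and $W=(Y,T)/2$,
\begin{equation}\label{formula}
S_a(\delta,Y,T)=(4\pi)^{-n-1}\int_U\frac{e^{\xi\cdot(X+iW)}}{I(\xi)}\,d\xi .
\end{equation}
\end{proposition}

\begin{proof}
In the coordinates $\zeta=(z,-iz_{n+1})$ the domain is the tube $\{\re\zeta\in D\}$, where $D$ is the open epigraph of $b$. By the mean value inequality, each $F\in\mathcal H^2(\Omega_b)$ belongs to $H^2$ of the tube over every convex open $D'\Subset D$. The Paley--Wiener theorem for tubes \cite[Ch.~III, Thm.~2.3]{SW} gives a function $f$ with
\[
F(\zeta)=\int e^{\xi\cdot\zeta/2}f(\xi)\,d\xi,\qquad\int|F(\zeta)|^2\,d\im\zeta=(4\pi)^{n+1}\int e^{\xi\cdot\re\zeta}|f(\xi)|^2\,d\xi .
\]
Hence $f$ vanishes off $U$ and $\|F\|^2=(4\pi)^{n+1}\int_U|f|^2I$. Conversely, every $f\in L^2(U,I\,d\xi)$ defines such an $F$, by the Cauchy--Schwarz inequality and the integrability just noted. The reproducing kernel is therefore $(4\pi)^{-n-1}\int_Ue^{\xi\cdot(\zeta+\bar\zeta')/2}I(\xi)^{-1}d\xi$, and $(\zeta+\bar\zeta')/2=X+iW$.
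\end{proof}

Let $A$ be an invertible matrix, $s>0$, and $g(v)=[b(a+Av)-b(a)-\alpha\cdot Av]/s$. Write $S^g$ for the kernel of $\Omega_g$. A linear change of variables in \eqref{formula} gives
\begin{equation}\label{affine}
S^g_0(\delta,Y,T)=s\,|\det A|^2\,S_a(s\delta,\,AY,\,sT+\alpha\cdot AY).
\end{equation}

\section{Reciprocals of Laplace transforms}\label{shift}

Let $\mu$ be a positive measure on $\R^m$ that is not carried by an affine hyperplane. Let $I(\xi)=\int e^{\xi\cdot u}d\mu(u)$, and let $U$ be the interior of $\{I<\infty\}$. For $\xi\in U$ put
\[
M_\xi=\{\sigma\in\R^m:\ I(\xi+\sigma)I(\xi-\sigma)\le e\,I(\xi)^2\},\qquad H_\xi(W)=\sup_{\sigma\in M_\xi}\sigma\cdot W .
\]
The sets $M_\xi$ are analogues of the Macbeath regions of a convex body, and \eqref{slow} below is the analogue of a lemma of Ewald, Larman and Rogers \cite{ELR}. No convexity assumption is made on $\mu$.

\begin{proposition}\label{prop:shift}
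Let $X,W,\nu_1,\dots,\nu_k\in\R^m$ and $P(\xi)=\prod_j(|\xi\cdot\nu_j|+H_\xi(\nu_j))$. If $P(\xi)e^{\xi\cdot X}/I(\xi)$ is integrable on $U$, then
\[
\Big|\int_U\prod_j(\xi\cdot\nu_j)\,\frac{e^{\xi\cdot(X+iW)}}{I(\xi)}\,d\xi\Big|\le C\int_UP(\xi)\,\frac{e^{\xi\cdot X-H_\xi(W)/32}}{I(\xi)}\,d\xi,
\]
where $C$ depends only on $m$.
\end{proposition}

\begin{proof}
\emph{A zero-free region.} Let $u,u'$ be independent random vectors with law $e^{\xi\cdot u}d\mu(u)/I(\xi)$. Then
\begin{align*}
I(\xi+\sigma)I(\xi-\sigma)/I(\xi)^2&=\Ex\cosh(\sigma\cdot(u-u'))\ge1+\tfrac12\Ex(\sigma\cdot(u-u'))^2,\\
|I(\xi+i\sigma)|^2/I(\xi)^2&=\Ex\cos(\sigma\cdot(u-u'))\ge1-\tfrac12\Ex(\sigma\cdot(u-u'))^2 .
\end{align*}
The first line shows that $M_\xi$ is a compact, convex, symmetric neighborhood of $0$. It is thus the unit ball of a norm $|\cdot|_\xi$, whose dual norm is $H_\xi$. If $|\sigma|_\xi\le1/2$, the first line applied to $2\sigma$ gives $\frac12\Ex(\sigma\cdot(u-u'))^2\le(e-1)/4$. Hence
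\begin{equation}\label{free}
|I(\xi+i\sigma)|\ge I(\xi)/2\qquad\text{if }|\sigma|_\xi\le1/2 .
\end{equation}

\emph{Slow variation.} Let $\Lambda(\sigma)$ be $\log I(\xi+\sigma)$ minus its tangent affine function at $\sigma=0$. It is convex and nonnegative, and it is at most $1$ on $M_\xi$. So $\Lambda(\sigma)\le|\sigma|_\xi$ on $M_\xi$. If $|\xi'-\xi|_\xi\le1/4$, then $\xi'\in U$, and for $|\sigma|_\xi\le1/4$
\[
\log\frac{I(\xi'+\sigma)I(\xi'-\sigma)}{I(\xi')^2}\le\Lambda(\xi'-\xi+\sigma)+\Lambda(\xi'-\xi-\sigma)\le1 .
\]
Thus $|\cdot|_{\xi'}\le4|\cdot|_\xi$. Exchanging the roles of the two points, we obtain
\begin{equation}\label{slow}
\tfrac14|\cdot|_\xi\le|\cdot|_{\xi'}\le4|\cdot|_\xi\qquad\text{if }|\xi'-\xi|_\xi\le1/16 .
\end{equation}

So $16|\cdot|_\xi$ is a slowly varying metric on $U$, and \cite[Thm.~1.4.10]{Ho} provides the following. There are balls $B_j=\{\xi:|\xi-\xi_j|_{\xi_j}<1/16\}\subset U$, at most $C$ of which contain any given point. There are also nonnegative $\varphi_j\in C_c^\infty(B_j)$ with $\sum\varphi_j=1$ on $U$ and $|\nabla\varphi_j(\xi)\cdot v|\le C|v|_\xi$.

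\emph{The contour.} Choose $\sigma_j$ with $|\sigma_j|_{\xi_j}=1/8$ and $\sigma_j\cdot W=H_{\xi_j}(W)/8$. For $\xi\in B_j$, \eqref{slow} gives $|\sigma_j|_\xi\le1/2$ and $\sigma_j\cdot W\ge H_\xi(W)/32$. Let $\sigma^J=\sum_{j\le J}\varphi_j\sigma_j$. This vector field has compact support in $U$, and $|\sigma^J(\xi)|_\xi\le1/2$. Its differential at $\xi$ has operator norm at most $C$ with respect to $|\cdot|_\xi$. Its eigenvalues are therefore bounded by $C$, and $|\det(\mathrm{Id}+iD\sigma^J)|\le C$.

By \eqref{free}, the function $f(\zeta)=\prod_j(\zeta\cdot\nu_j)\,e^{\zeta\cdot(X+iW)}/I(\zeta)$ is holomorphic near all the points $\xi+is\sigma^J(\xi)$, $0\le s\le1$. The form $f\,d\zeta_1\wedge\dots\wedge d\zeta_m$ is closed, and the deformation is compactly supported. By Stokes' theorem,
\[
\Big|\int_Uf\,d\xi\Big|=\Big|\int_Uf(\xi+i\sigma^J)\det(\mathrm{Id}+iD\sigma^J)\,d\xi\Big|
\le C\int_UP(\xi)\frac{e^{\xi\cdot X-\sigma^J(\xi)\cdot W}}{I(\xi)}\,d\xi .
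\]
Here $\sigma^J\cdot W\ge0$, and for each $\xi$ we have $\sigma^J(\xi)\cdot W\ge H_\xi(W)/32$ once $J$ is large. Dominated convergence completes the proof.
\end{proof}

We now take $\mu$ to be the image of Lebesgue measure under $v\mapsto(v,b(v))$, so that $I$ and $U$ are as in Section \ref{prelim}.

\begin{lemma}\label{lem:norm}
For $\xi=(\alpha,-1)/r\in U$ we have $H_\xi\approx N_{\alpha,r}$.
\end{lemma}

\begin{proof}
Let $a_\alpha$ be a zero of $b_\alpha$, and let $g(v)=b_\alpha(a_\alpha+v)/r$. Describe $\sigma$ by the pair $(\beta,\gamma)$ for which $\sigma\cdot(Y,T)=\beta\cdot Y+\gamma(T-\alpha\cdot Y)/r$. The norm dual to $N_{\alpha,r}$ is then $\max(\omega,|\gamma|)$, where $\omega$ is the oscillation of $\beta\cdot v$ on $R_g$. Moreover
\begin{equation}\label{ratio}
\frac{I(\xi+\sigma)I(\xi-\sigma)}{I(\xi)^2}=\frac{J_+J_-}{(\int e^{-g})^2},\qquad J_\pm=\int e^{\pm(\beta\cdot v+\gamma g(v))-g(v)}\,dv .
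\end{equation}

Suppose $\max(\omega,|\gamma|)\le1/4$. Claim \ref{basic} gives $|\beta\cdot v|\le(1+g(v))/4$, and then $J_\pm\le e^{1/4}\int e^{-g/2}\le C\int e^{-g}$. The logarithm of \eqref{ratio} is convex in $\sigma$ and vanishes at $0$, so $|\sigma|_\xi\le C$.

Conversely, suppose $\sigma\in M_\xi$. Then $|\gamma|<1$, since $J_\pm<\infty$. Contract $R_g$ by the factor $1/3$ towards a point of $R_g$ where $\pm\beta\cdot v$ is largest, and restrict the integral $J_\pm$ to the resulting set. This gives $J_+J_-\ge c|R_g|^2e^{\omega/3}$, and so $\omega\le C$. The two dual norms are thus comparable, which proves the lemma.
\end{proof}

\section{Lower bounds for the Fourier transform of $\theta$}\label{theta}

Let $g\ge0$ be convex on $\R^n$, with $g(0)=0$ and $R_g$ bounded. Let $\Ex_g$ denote expectation for the probability density proportional to $e^{-g(v)}$, and put
\[
\theta_g(\eta)=\frac1{\Ex_g\,e^{\eta\cdot v}},\qquad\hat\theta_g(Y)=\int_{\R^n}e^{i\eta\cdot Y}\theta_g(\eta)\,d\eta,
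\]
with $1/\infty=0$. Up to normalization, $\theta_g$ is the function studied in \cite{Be}. It is integrable, because the density is bounded below near $0$. Formula \eqref{formula} reads
\begin{equation}\label{slice}
S_0^g(1,2Y,T)=(4\pi)^{-n-1}\int_0^\infty e^{-\tau(1+iT)/2}\,\frac{\hat\theta_{\tau g}(Y)}{\int e^{-\tau g}}\,d\tau .
\end{equation}
By Plancherel's theorem and Claim \ref{basic}(b),
\begin{equation}\label{planch}
\int_{1/2}^1|\hat\theta_{\tau g}(Y)|^2\,d\tau\le C|R_g|^2\int_\R|S_0^g(1,2Y,T)|^2\,dT .
\end{equation}

Let $\G$ be the class of those $g$ for which $R_g\subset B(0,4n)$ and $\max_{R_g}v_1\ge1$. We record three bounds that are uniform on $\G$. Contracting $R_g$ towards a point $u\in R_g$ shows that $B(u,\lambda)$ has probability at least $c\lambda^n$ for $\lambda\le1$. The choice $\lambda=1/(1+|\eta|)$ gives
\begin{equation}\label{g1}
0\le\theta_g(\eta)\le C(1+|\eta|)^ne^{-\eta\cdot u}\qquad(u\in R_g),
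\end{equation}
and the choice $\lambda=1/4$ gives
\begin{equation}\label{g2}
\Ex_g(v_1-\Ex_gv_1)^2\ge c .
\end{equation}
By Claim \ref{basic}, $|v|\le4n(1+g(v))$, and so $\Ex_ge^{|v|/(8n)}\le C$. Hence, for some $c_0=c_0(n)\in(0,1)$,
\begin{equation}\label{g3}
\theta_g\text{ is holomorphic on }\{\zeta\in\C^n:|\zeta|<c_0\},\text{ and there }\tfrac12\le|\theta_g|\le2 .
\end{equation}

\begin{lemma}\label{lem:soft}
There is $\kappa=\kappa(n)>0$ such that, with $Q=\{Y:|Y_1|\ge\kappa,\ |Y|\le1/\kappa\}$, we have $\int_Q|\hat\theta_g|^2\ge\kappa$ for all $g\in\G$.
\end{lemma}

\begin{proof}
Otherwise there are $g_j\in\G$ with $\hat\theta_{g_j}\to0$ in $L^2_{\rm loc}(\{Y_1\ne0\})$. By \eqref{g1} with $u=0$, a subsequence of $\theta_{g_j}$ converges in $\mathcal S'$ to a function $\theta\ge0$ of polynomial growth. The tempered distribution $\hat\theta$ has finite order and is supported in $\{Y_1=0\}$. It is therefore annihilated by a power of $Y_1$, so that $\partial_1^l\theta=0$ for some $l$.

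Let $\psi$ be a smooth probability density supported in $B(0,c_0/2)$. Then $s\mapsto(\theta*\psi)(se_1)$ is a polynomial. It tends to $0$ as $s\to+\infty$, by \eqref{g1} with $u_1\ge1$. But its value at $0$ is at least $1/2$, by \eqref{g3}. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:exp}
There are $M_0,A_0>1$, depending only on $n$, such that if $g\in\G$ and $\{g\le M_0\}\subset B(0,2)$, then
\[
\int_{\lambda\le|Y|\le A_0\lambda}|\hat\theta_g(Y)|^2\,dY\ge e^{-A_0\lambda}\qquad\text{for all }\lambda\ge1 .
\]
\end{lemma}

\begin{proof}
Write $\theta=\theta_g$ and $\phi(z)=\Ex_ge^{zv_1}$.

\emph{A zero of $\phi$.} Claim \ref{basic}(c) gives $|v|\le2+2g(v)/M_0$. So $\phi$ is holomorphic for $|z|<M_0/4$, and there $|\phi(z)|\le C_0e^{2|z|}$, with $C_0$ independent of $M_0$. If $\phi$ has no zero in $|z|\le\varrho$, where $\varrho<M_0/4$, then the Borel--Carath\'eodory inequality gives
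\[
|(\log\phi)''(0)|\le4(\log C_0+2\varrho)/\varrho^2 .
\]
For $\varrho=\varrho(n)\ge1$ large, this contradicts \eqref{g2}. Fix such a $\varrho$ and let $M_0=12\varrho$. Then $\phi(z_0)=0$ for some $|z_0|\le\varrho$.

\emph{Two cutoffs.} For $\chi\in C_c^\infty$ put $\check\chi(\eta)=(2\pi)^{-n}\int e^{-i\eta\cdot Y}\chi(Y)\,dY$, so that
\begin{equation}\label{conv}
(\theta*\check\chi)(\eta)=(2\pi)^{-n}\int e^{-i\eta\cdot Y}\chi(Y)\hat\theta(Y)\,dY .
\end{equation}
Fix a smooth $0\le\chi_0\le1$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$, and let $\chi_1=\chi_0(\cdot/\lambda)$. We have $|\check\chi_0(\zeta)|\le C(1+|\zeta|)^{-2n-1}e^{2|\im\zeta|}$. By \eqref{g1}, $\theta*\check\chi_1$ is therefore entire, and
\begin{equation}\label{entire}
|(\theta*\check\chi_1)(\zeta)|\le C(1+|\zeta|)^ne^{2\lambda|\im\zeta|}.
\end{equation}

The second cutoff is of Ehrenpreis type. Let $L\ge1$, and let $m\ge(2n+1)\lambda$ be an integer. Fix a smooth probability density $\psi$ supported in $B(0,1)$. Let $\chi_2$ be the indicator function of $B(0,2Lm)$, convolved $m$ times with $L^{-n}\psi(\cdot/L)$. Then $\chi_2=1$ on $B(0,Lm)$, $\chi_2$ is supported in $B(0,3Lm)$, and
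\[
|\check\chi_2(\eta)|\le C(Lm)^n\min\big(1,C/(L|\eta|)\big)^m .
\]
Put $l=m-n-1$, so that $l\ge n$ and $l\ge m/3$. It follows that $\int|\eta|^l|\check\chi_2|\le Cm^n(C/L)^l$.

For real $|\eta_0|\le c_0/2$, let $P$ be the Taylor polynomial of degree $l-1$ of $\theta(\eta_0+\cdot)$. By \eqref{g3}, the homogeneous term of degree $i$ in the Taylor series is at most $2(2|\eta|/c_0)^i$. Consequently
\[
|\theta(\eta_0+\eta)-P(\eta)|\le C(4|\eta|/c_0)^l\qquad(\eta\in\R^n).
\]
For $|\eta|\le c_0/4$ this follows by summing the tail of the series. For larger $|\eta|$ we bound $P$ and $\theta$ separately, using \eqref{g1} and $l\ge n$. The function $\check\chi_2$ has integral $1$, and all its other moments vanish. Fixing $L=L(n)$ large, we obtain
\begin{equation}\label{approx}
|\theta(\eta_0)-(\theta*\check\chi_2)(\eta_0)|\le Cm^n(C/L)^l\le Ce^{-m}.
\end{equation}

\emph{Conclusion.} Let $J=\int_{\lambda\le|Y|\le3Lm}|\hat\theta|$ and $\Phi(z)=1-\phi(z)(\theta*\check\chi_1)(ze_1)$. On the segment $[-c_0/2,c_0/2]$ we have $\phi(z)\theta(ze_1)=1$. So $|\Phi|\le C(e^{-m}+J)$ there, by \eqref{approx} and by \eqref{conv} applied to $\chi_2-\chi_1$. On the disc $|z|\le2\varrho$ we have $|\Phi|\le Ce^{4\varrho\lambda}$, by \eqref{entire}. Finally, $\Phi(z_0)=1$.

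In this disc, slit along the segment, the harmonic measure of the segment is at least $c$ on $|z|\le\varrho$. The two-constants theorem gives $e^{-m}+J\ge e^{-C_1\lambda}$, with $C_1$ independent of $m$. Taking $m=\lceil(C_1+2n+1)\lambda\rceil$, we get $J\ge e^{-C_1\lambda}/2$. The lemma follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Bounds for the Szeg\H{o} kernel}\label{bounds}

\subsection{Proof of the Main Theorem}

Let $\delta>0$. The derivative $\partial_\nu$ multiplies the integrand in \eqref{formula} by $\frac i2\,\xi\cdot\nu$, and $|\xi\cdot\nu|\le N_{\alpha,r}(\nu)$. The integrability hypothesis of Proposition \ref{prop:shift} holds by Lemma \ref{lem:norm}, \eqref{size} and \eqref{crude}. That proposition, together with Lemma \ref{lem:norm} and \eqref{size}, gives \eqref{main} and its version for derivatives, with $c$ independent of $k$.

The kernel is holomorphic in $\delta+iT$, and $N_{\alpha,r}(0,1)=1/r$. So one more derivative in $\delta$ inserts the factor $C/r$ in the bound. Since $\int_0^\infty r^{-1}e^{-c\delta/r}d\delta=1/c$, this derivative is integrable over $0<\delta<\infty$ whenever the original integral is finite at $\delta=0$. The limit as $\delta\downarrow0$ then exists. It obeys the bound because $E$ increases with $\delta$. \qed

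\subsection{The bounds for doubling functions}\label{suff}

Let $b$ be doubling. By Claim \ref{doub} there is $d\ge2$, depending only on $K$, such that
\begin{equation}\label{Dd}
\tb_a(\lambda v)\le(6|\lambda|)^d\,\tb_a(v)\qquad(\lambda\in\R,\ |\lambda|\ge1).
\end{equation}
By convexity, we also have
\begin{equation}\label{small}
\tb_a(\lambda v)\le2d^4\lambda^\beta\,\tb_a(v)\qquad(0\le\lambda\le1)
\end{equation}
with $\beta=1$. By the same claim, a strictly convex polynomial of degree at most $d$ satisfies \eqref{Dd}, and satisfies \eqref{small} with $\beta=2$. The next proposition therefore proves both \eqref{upper} and the upper bound in Theorem \ref{thm:poly}.

\begin{proposition}
Assume \eqref{Dd} and \eqref{small}, and let $\gamma=1+2(n-1)/\beta$. If $\rho>0$, the right side of \eqref{main} is at most $(Cd)^{\gamma d}\rho^{-1}|\{\tb_a<\rho\}|^{-2}$. Moreover \eqref{upper} holds, with a constant depending only on $n$, $d$ and $k$.
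\end{proposition}

\begin{proof}
After translating and subtracting an affine function, we may assume $a=0$ and $b=\tb_0$, so that $w=T$. Write $R(s)=\{b\le s\}$ and $V(s)=|R(s)|$. Let $\mathfrak E(s)$ be the John ellipsoid of $R(s)\cap-R(s)$. Since $-R(s)\subset R(6^ds)\subset6^dR(s)$, we have
\begin{equation}\label{john}
\mathfrak E(s)\subset R(s),\qquad V(s)\le C^d|\mathfrak E(s)|.
\end{equation}

\emph{Comparison of sections.} Fix $(\alpha,r)$, and write $E=E(\alpha,r)$ and $L=25^d$. As $b_\alpha(0)\le Er$, Claim \ref{engulf} gives
\begin{equation}\label{incl}
R(\alpha,r)\subset R(LEr)\subset R(\alpha,L^2Er).
\end{equation}
Hence, by Claim \ref{basic}(a),
\begin{equation}\label{vol1}
V(r)\le C^dE^n|R(\alpha,r)|.
\end{equation}
Since $\alpha\cdot v=b(v)+b_\alpha(0)-b_\alpha(v)$, it also follows that
\begin{equation}\label{slope}
|\alpha\cdot v|\le C^dEr\qquad(v\in R(LEr)).
\end{equation}
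As $\|Y\|_{\alpha,r}\le E$, the vector $Y/E$ lies in $R(LEr)-R(LEr)\subset2R(6^dLEr)$. Using convexity, \eqref{Dd} and \eqref{slope} respectively, we get
\begin{equation}\label{three}
\frac{Y}{C^dE^2}\in R(r),\qquad b(Y)\le C^dE^{d+1}r,\qquad\delta+|T|\le C^dE^2r .
\end{equation}
In particular $\rho\le C^dE^{d+1}r$, and so
\begin{equation}\label{Ebig}
E\ge c\,(\rho/r)^{1/(d+1)}.
\end{equation}

\emph{Comparison of volumes.} We claim that
\begin{equation}\label{vol2}
V(\rho)\le C^dE^{2n}(\rho/r)^{(n-1)/\beta}\,V(r)\qquad(r\le\rho).
\end{equation}
If $\delta+|T|\ge\rho/2$, this follows from \eqref{three} and Claim \ref{basic}(a). Otherwise $b(Y)>\rho/2$, so $2Y\notin\mathfrak E(\rho)$. By \eqref{small}, $R(r)$ contains $\lambda\mathfrak E(\rho)$, where $\lambda=(r/(2d^4\rho))^{1/\beta}$. By \eqref{three}, it also contains $Y/(C^dE^2)$. In linear coordinates in which $\mathfrak E(\rho)$ is the unit ball, $R(r)$ thus contains a cone of height at least $C^{-d}E^{-2}$ over an $(n-1)$-dimensional ball of radius $\lambda$. So $V(r)\ge C^{-d}E^{-2}\lambda^{n-1}|\mathfrak E(\rho)|$, and \eqref{john} gives \eqref{vol2}.

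\emph{Integration.} We combine \eqref{vol1}, \eqref{Ebig} and \eqref{vol2}, and absorb the factor $E^{5n}$ into the exponential. For $r>\rho$ we simply use $V(r)\ge V(\rho)$. The integrand in \eqref{main} is then at most
\[
\frac{C^d}{\rho V(\rho)^2}\cdot\frac{V(r)}{r^n}e^{-cb_\alpha(0)/r}\cdot\frac{\Psi(\rho/r)}{r},
\qquad
\Psi(u)=\begin{cases}u,&u<1,\\ u^\gamma\exp(-cu^{1/(d+1)}),&u\ge1.\end{cases}
\]
We have $b_\alpha(0)\ge\max_{v\in\mathfrak E(r)}\alpha\cdot v-r$. Therefore
\[
\int_\A e^{-cb_\alpha(0)/r}\,d\alpha\le\frac{Cr^n}{|\mathfrak E(r)|}\le\frac{C^dr^n}{V(r)} .
\]
Finally,
\[
\int_0^\infty\Psi(u)\frac{du}u\le1+(d+1)\,c^{-\gamma(d+1)}\,\Gamma(\gamma(d+1))\le(Cd)^{\gamma d}.
\]
This proves the first assertion.

For the derivatives, \eqref{incl}, \eqref{slope} and Claim \ref{basic}(a) give
\[
N_{\alpha,r}\le C^dE\,N_{0,r}\le C^dE\max(1,\rho/r)\,N_{0,\rho}.
\]
The extra powers of $E$ and $\rho/r$ are absorbed in the same way.
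\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Keep the normalization above. We first note that
\[
S_0(M,0,0)\ge\frac{c}{MV(M)^2}\qquad(M>0).
\]
By \eqref{affine} and John's theorem, it suffices to check this when $M=1$ and $R(1)$ contains a unit ball and lies in $B(0,2n)$. In that case $I\le C$ on a ball of radius $c$ about $(0,-1)$, by Claim \ref{basic}, and the integrand in \eqref{formula} is positive.

Now take $M=\lambda\rho$ with $\lambda\ge6^d$. By \eqref{Dd}, $N_{0,M}(Y,T)\le6\lambda^{-1/d}+\lambda^{-1}$. Apply \eqref{upper} with $k=1$ along the segment from $(M,0,0)$ to $(M,Y,T)$. If $\lambda=\lambda(n,d)$ is large enough, we obtain
\[
|S_0(M,Y,T)|\ge\frac{c}{2MV(M)^2}\ge\frac{c_{n,d}}{\rho V(\rho)^2}.
\]
The function $\delta'+iT'\mapsto S_0(\delta',Y,T')$ is holomorphic on the rectangle $\delta<\delta'<2M$, $|T'-T|<\rho/2$. At each point of this rectangle the corresponding value of $\rho$ is at least half the original one. By \eqref{upper}, the function is Lipschitz there and bounded by $C_{n,d}/(\rho V(\rho)^2)$. The harmonic measure of the side $\delta'=\delta$ at the point $M+iT$ is bounded below in terms of $\lambda$. The two-constants theorem gives \eqref{lower}.
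\end{proof}

\subsection{Necessity of the doubling condition}

Suppose that \eqref{B} holds for all boundary points with $x\ne x'$. For fixed $a$, the quantity $\delta(a+u,a-u)$ takes every positive value. So \eqref{B} holds for all $(a,\delta,Y,T)$ with $\delta>0$.

Suppose that $b$ is not doubling. By Claim \ref{doub}, there are $a_j$ and $v_j$ with
\[
\tb_{a_j}(-v_j/j)>\tb_{a_j}(v_j)=:s_j>0 .
\]
By John's theorem we can choose matrices $A_j$ so that, for $g_j=\tb_{a_j}(A_j\,\cdot)/s_j$, the set $R_{g_j}$ contains a unit ball and lies in $B(0,2n)$. The point $-A_j^{-1}v_j/j$ has norm at most $2n/j$ and lies outside $R_{g_j}$. Separating it from $R_{g_j}$ and rotating, we may assume that $R_{g_j}\subset\{Y:Y_1\ge-2n/j\}$. For $j\ge2n$ it follows that $\tau g_j\in\G$ for all $\tau\in[1/2,1]$. Also, by Claim \ref{basic}(c),
\[
\max\big(1,g_j(Y),g_j(-Y)\big)\ge j|Y_1|/(2n).
\]

By \eqref{affine}, $S^{g_j}_0$ satisfies \eqref{B} with the same constant $C_b$. By \eqref{formula}, its modulus is unchanged when $(Y,T)$ is replaced by $(-Y,-T)$. Hence
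\[
|S_0^{g_j}(1,Y,T)|\le\frac{C\,C_b}{j|Y_1|+|T|}.
\]
Now \eqref{planch} gives $\int_{1/2}^1\int_Q|\hat\theta_{\tau g_j}|^2\,dY\,d\tau\le CC_b^2/j$. For large $j$ this contradicts Lemma \ref{lem:soft}. Theorem \ref{thm:iff} is proved. \qed

\subsection{The best constant for polynomials}

It remains to prove the lower bound in Theorem \ref{thm:poly}. Since $C(n,d)$ is positive and nondecreasing in $d$, we may assume that $d$ is large and even. Then Lemma \ref{lem:exp} applies in dimension one to $g(v)=v^d$. Taking $\lambda=d$, we find $Y_1$ with
\[
d\le|Y_1|\le Cd,\qquad|\hat\theta_g(Y_1)|\ge e^{-Cd}.
\]
By \eqref{g1} with $u=\pm1$, the function $\hat\theta_g$ and its derivative are bounded independently of $d$.

Let $b(x)=x_1^d+x_2^2+\dots+x_n^2$. Evaluating the Gaussian integrals in \eqref{slice}, we get
\[
S_0(1,2Y_1e_1,T)=\int_0^\infty e^{-i\tau T/2}f(\tau)\,d\tau,\qquad
f(\tau)=\frac{e^{-\tau/2}(2\tau)^{n-1}\tau^{2/d}\,\hat\theta_g(\tau^{1/d}Y_1)}{(4\pi)^{n+1}\int_\R e^{-v^d}dv}.
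\]
Here $|f(1)|\ge e^{-Cd}$, and $|f'|\le Cd$ on $[1/2,3/2]$. For $\epsilon\le1/2$, integrate $f$ against $\epsilon^{-1}(1-|\tau-1|/\epsilon)_+$, whose Fourier transform has $L^1$ norm $C/\epsilon$. This gives
\[
|f(1)|\le Cd\,\epsilon+C\epsilon^{-1}\sup_T|S_0(1,2Y_1e_1,T)| .
\]
Choosing $\epsilon=c|f(1)|/d$, we see that the supremum is at least $e^{-Cd}$.

At all these points $\rho\ge d^d$ and $|\{b<\rho\}|\ge c\rho^{(n-1)/2}$. Therefore $C(n,d)\ge e^{-Cd}d^{nd}$. Since this $b$ is of combined degree, the lower bound already holds within the class considered in \cite{Be}. \qed

\subsection{Singularities off the diagonal}

We now prove Theorem \ref{thm:sing}. By the Main Theorem, (ii) implies (i).

\begin{proof}[Proof that {\rm(iii)} implies {\rm(ii)}]
Condition (iii) makes $b$ strictly convex. So, near a pair of distinct points, $a$ is bounded and $\delta+|Y|+|T|$ is bounded below. By \eqref{crude}, the integrals are $\lesssim\int_Uq^{n+k}e^{-cE}d\xi$, and $1+|\xi|\lesssim q$. It is therefore enough to show that $E/\log q\to\infty$, uniformly, as $q\to\infty$.

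Suppose instead that $q\to\infty$ and $E=O(\log q)$ along some sequence. Since $q\le E+1/r$, we have $r\to0$ and $E=O(\log(1/r))$. Eventually, then, each of $\delta$, $b_\alpha(a)$ and $|T-\alpha\cdot Y|$ is at most $\sqrt r$, and $\alpha$ is bounded by \eqref{crude}. The convex set $R(\alpha,\sqrt r)$ contains $a$, and each of its points $v$ has $\delta(a,v)\le2\sqrt r$. Given $\epsilon>0$, (iii) shows that it eventually has no point at distance $\epsilon/\log(1/r)$ from $a$. So its diameter is $o(1/\log(1/r))$, and
\[
|Y|\le E\operatorname{diam}R(\alpha,r)\to0 .
\]
Thus $\delta+|Y|+|T|\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(iii)}]
Let $a$ and $Y$ be bounded. By \eqref{crude}, $|T|\lesssim1+rE$. If $|T|$ is large, it follows that $|T\xi_{n+1}|=|T|/r\lesssim E$ and $|\xi|\lesssim q\lesssim E$. The Main Theorem then gives
\[
|S|\lesssim\int_UE^ne^{-cE}\,d\xi\lesssim1/|T| .
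\]
Together with (i), this shows that $\int|S_a(\delta,Y,T)|^2dT\lesssim1$ for $a$ bounded, $0<\delta\le1$, and $Y$ in a compact subset of $\R^n\setminus\{0\}$.

Suppose that $\alpha\in\A$, $b_\alpha(a)=0$ and $0<s\le1$. Let $\ell=\ell(s)$ be the largest distance from $a$ to a point of $R(\alpha,s)$. Let $g(v)=b_\alpha(a+\ell Ov)/s$, with the orthogonal matrix $O$ chosen so that $e_1\in R_g\subset B(0,1)$. Then $\tau g\in\G$ for $\tau\in[1/2,1]$. By \eqref{planch} and \eqref{affine},
\begin{equation}\label{star}
\int_{1/2}^1|\hat\theta_{\tau g}(Y)|^2\,d\tau\lesssim s\,\ell^{4n},
\end{equation}
as long as $a$ is bounded and $\ell|Y|$ stays in a compact subset of $(0,\infty)$.

We first show that $b$ is strictly convex. If not, subtracting a supporting affine function from $b$ gives a function $f\ge0$ that vanishes on a segment $\Sigma$. Fix $\alpha_0\in\A$ and $B>\max_\Sigma b_{\alpha_0}$. For some $\alpha_j\in\A$, the function $(1-\frac1j)f+\frac1jb_{\alpha_0}$ equals $b_{\alpha_j}$ plus a constant in $[0,B/j]$. Hence
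\[
\Sigma\subset R(\alpha_j,B/j)\subset R(\alpha_0,2B).
\]
Take $\alpha=\alpha_j$, $s=B/j$, and $a$ a zero of $b_{\alpha_j}$. Then $a$ is bounded, $\ell$ is bounded above and below, and $s\to0$. So \eqref{star} contradicts Lemma \ref{lem:soft}.

Now suppose that (iii) fails. Then there are $\omega>0$ and bounded sequences $x_j,x_j'$ with $u_j=|x_j-x_j'|\to0$ and $\delta(x_j,x_j')\le s_j:=e^{-\omega/u_j}$. Let $a$ be the midpoint of $x_j$ and $x_j'$, and let $\alpha$ be a subgradient of $b$ at $a$. By strict convexity, $\alpha\in\A$. Both points lie in $R(\alpha,s_j)$, so $\ell(s_j)\ge u_j/2$. On the other hand $\delta(a,v)\le\sqrt{s_j}$ for $v\in R(\alpha,\sqrt{s_j})$, so $\ell(\sqrt{s_j})\to0$ by strict convexity and compactness.

For large $j$ there is $s\in[s_j,\sqrt{s_j}]$ with $\ell(2M_0s)\le2\ell(s)$. Otherwise iteration would give $\ell(\sqrt{s_j})\ge2^{c\omega/u_j-2}u_j\to\infty$. For this $s$, Lemma \ref{lem:exp} applies to $\tau g$ for every $\tau\in[1/2,1]$. Fix $0<\epsilon<\omega/(4A_0)$ and take $\lambda=\epsilon/\ell$, which exceeds $1$ for large $j$. Integrating \eqref{star} over $\lambda\le|Y|\le A_0\lambda$, we find
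\[
e^{-2A_0\epsilon/u_j}\le e^{-A_0\lambda}\lesssim s\,\ell^{3n}\le e^{-\omega/(2u_j)} .
\]
This is false for large $j$.
\end{proof}

\section{Appendix}

Parts (a) and (b) of the first claim are essentially in the appendix of \cite{Be}. The other two claims are variants of known facts about the engulfing property \cite{GH,FM} and about convex polynomials \cite{BNW}. We prove them because we need the dependence on $d$.

\begin{claim}\label{basic}
Let $g\ge0$ be convex on $\R^n$, with $g(0)=0$ and $R_g$ bounded.
\begin{enumerate}
\item[(a)] $\{g\le\lambda s\}\subset\lambda\{g\le s\}$ for $\lambda\ge1$ and $s>0$.
\item[(b)] $\int e^{-g}\approx\int e^{-g/2}\approx|R_g|$.
\item[(c)] If $\ell$ is positively homogeneous of degree one and $\ell\le1$ on $R_g$, then $\ell\le\max(1,g)$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (a) is the inequality $g(v/\lambda)\le g(v)/\lambda$. It gives $v\in\max(1,g(v))R_g$, which proves (c). It also gives
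\[
\frac{|R_g|}{e}\le\int e^{-g}\le\int e^{-g/2}=\frac12\int_0^\infty e^{-s/2}|\{g\le s\}|\,ds\le C|R_g| .\qedhere
\]
\end{proof}

\begin{claim}\label{doub}
Let $b$ be differentiable and strictly convex.
\begin{enumerate}
\item[(a)] If $b$ is doubling with constant $K$, then \eqref{Dd} holds with $d=d(K)$.
\item[(b)] If there is $\epsilon>0$ with $\tb_a(-\epsilon v)\le\tb_a(v)$ for all $a,v$, then $b$ is doubling.
\item[(c)] If $b$ is a polynomial of degree at most $d$, then \eqref{Dd} holds, and \eqref{small} holds with $\beta=2$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $a$ and $v\ne0$. The second derivative of $s\mapsto b(a+sv)$ is a positive measure $\mu$ without atoms. Let $D(s,u)=\tb_{a+sv}(uv)$, and let $[s,s']$ denote the interval with endpoints $s,s'$, in either order. By Taylor's formula,
\[
\tfrac12|u|\,\mu[s,s+u/2]\le D(s,u)\le|u|\,\mu[s,s+u].
\]
We apply this at both endpoints of an interval $J$, and write $\lambda J$ for its concentric dilate. In case (a), the inequality $D(s,4u)\le K^2D(s,u)$ gives $\mu(3J)\le K^2\mu(J)$. In case (b), the inequality $D(s,-\epsilon u)\le D(s,u)$ gives $\mu((1+\epsilon)J)\le(1+4/\epsilon)\mu(J)$.

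In both cases $\mu(\lambda J)\le(2\lambda)^l\mu(J)$ for all $\lambda\ge1$, where $l\ge1$ depends only on $K$ or $\epsilon$. If $J=[0,1/2]$ and $|\lambda|\ge1$, then $[0,\lambda]\subset5|\lambda|J$. Hence
\[
D(0,\lambda)\le|\lambda|(10|\lambda|)^l\mu(J)\le(6|\lambda|)^{2l+1}D(0,1).
\]
This is \eqref{Dd}, and it proves (a) and (b).

For (c), the polynomial $P(\lambda)=\tb_a(\lambda v)$ satisfies $0\le P\le P(1)$ on $[0,1]$. Chebyshev's extremal inequality gives $P(\lambda)\le(2|2\lambda-1|)^dP(1)$ for $|\lambda|\ge1$, which implies \eqref{Dd}. Markov's inequality gives $|P''|\le4d^4P(1)$ on $[0,1]$. Since $P(0)=P'(0)=0$, this implies \eqref{small} with $\beta=2$.
\end{proof}

\begin{claim}\label{engulf}
Assume \eqref{Dd}, and let $L=25^d$. If $a\in R(\alpha,s)$, then
\[
R(\alpha,s)\subset R(\nabla b(a),Ls)\subset R(\alpha,L^2s).
\]
\end{claim}

\begin{proof}
Let $a_\alpha$ be the zero of $b_\alpha$, so that $\alpha=\nabla b(a_\alpha)$. Let $v\in R(\alpha,s)$ and $v^*=2a-v$. The vector $v^*-a_\alpha$ is the midpoint of $4(a-a_\alpha)$ and $-2(v-a_\alpha)$. By \eqref{Dd} and convexity, $b_\alpha(v^*)\le24^ds$. Therefore
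\[
b_{\nabla b(a)}(v)\le\delta(v,v^*)\le b_\alpha(v)+b_\alpha(v^*)\le Ls .
\]
This is the first inclusion. It shows that $a_\alpha\in R(\nabla b(a),Ls)$, so the second inclusion follows from the first with $a$ and $a_\alpha$ exchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} {\sc S.~Benguria}, {\em An application of John ellipsoids to the Szeg\H{o} kernel on unbounded convex domains}, arXiv:1604.01432 (2016).

\bibitem{BNW} {\sc J.~Bruna, A.~Nagel, and S.~Wainger}, {\em Convex hypersurfaces and Fourier transforms}, Ann. of Math. (2), 127 (1988), pp.~333--365.

\bibitem{Ch} {\sc M.~Christ}, {\em Hypoellipticity of the Kohn Laplacian for three-dimensional tubular Cauchy--Riemann structures}, J. Inst. Math. Jussieu, 1 (2002), pp.~279--291.

\bibitem{CG} {\sc M.~Christ and D.~Geller}, {\em Counterexamples to analytic hypoellipticity for domains of finite type}, Ann. of Math. (2), 135 (1992), pp.~551--566.

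\bibitem{ELR} {\sc G.~Ewald, D.~G. Larman, and C.~A. Rogers}, {\em The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space}, Mathematika, 17 (1970), pp.~1--20.

\bibitem{FM} {\sc L.~Forzani and D.~Maldonado}, {\em On geometric characterizations for Monge--Amp\`ere doubling measures}, J. Math. Anal. Appl., 275 (2002), pp.~721--732.

\bibitem{Gu} {\sc P.~Gupta}, {\em Convex floating bodies as approximations of Bergman sublevel sets on tube domains}, arXiv:1604.02635 (2016).

\bibitem{GH} {\sc C.~E. Guti\'errez and Q.~Huang}, {\em Geometric properties of the sections of solutions to the Monge--Amp\`ere equation}, Trans. Amer. Math. Soc., 352 (2000), pp.~4381--4396.

\bibitem{HNW} {\sc J.~Halfpap, A.~Nagel, and S.~Wainger}, {\em The Bergman and Szeg\H{o} kernels near points of infinite type}, Pacific J. Math., 246 (2010), pp.~75--128.

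\bibitem{Ho} {\sc L.~H\"ormander}, {\em The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{Jo} {\sc F.~John}, {\em Extremum problems with inequalities as subsidiary conditions}, in Studies and Essays Presented to R.~Courant, Interscience, New York, 1948, pp.~187--204.

\bibitem{MS} {\sc J.~D. McNeal and E.~M. Stein}, {\em The Szeg\H{o} projection on convex domains}, Math. Z., 224 (1997), pp.~519--553.

\bibitem{Na} {\sc A.~Nagel}, {\em Vector fields and nonisotropic metrics}, in Beijing Lectures in Harmonic Analysis, Ann. of Math. Stud. 112, Princeton Univ. Press, 1986, pp.~241--306.

\bibitem{NRSW} {\sc A.~Nagel, J.-P. Rosay, E.~M. Stein, and S.~Wainger}, {\em Estimates for the Bergman and Szeg\H{o} kernels in $\C^2$}, Ann. of Math. (2), 129 (1989), pp.~113--149.

\bibitem{RT} {\sc A.~Raich and M.~Tinker}, {\em The Szeg\"o kernel on a class of non-compact CR manifolds of high codimension}, Complex Var. Elliptic Equ., 60 (2015), pp.~1366--1373.

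\bibitem{SW} {\sc E.~M. Stein and G.~Weiss}, {\em Introduction to Fourier Analysis on Euclidean Spaces}, Princeton Univ. Press, 1971.

\end{thebibliography}

\end{document}
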